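\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}
\newtheorem{Coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\newcommand{\av}{\operatorname{Avg}}
\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\SC}{\mathcal{SC}}

\title[Composition with a measure-preserving map]{An elementary proof of the sharp bounds for composition with a measure-preserving map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bernicot and Keraani on composition with a bi-Lipschitz measure-preserving map. The bounds for BMO, for H\"older functions and for Carleson measures all come from one application of Fubini's theorem, and the optimality of the logarithm from one explicit function. No covering lemma, John--Nirenberg inequality or result on quasiconformal maps is used.
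\end{abstract}

\maketitle

Throughout this note $\phi$ is a bi-Lipschitz homeomorphism of $\R^d$ which preserves the Lebesgue measure, and
\[
K=K_\phi:=\sup_{x\neq y}\left(\frac{|\phi(x)-\phi(y)|}{|x-y|}+\frac{|x-y|}{|\phi(x)-\phi(y)|}\right).
\]
Thus $K\geq 2$, the maps $\phi$ and $\phi^{-1}$ are $K$-Lipschitz, and $K$ is at most the sum of their best Lipschitz constants. How much can composition with $\phi$ increase a norm defined by averages over balls? Bernicot and Keraani \cite[Theorem 1]{BK} gave the following answer (the spaces are recalled in Section \ref{sec:main}).

\begin{Theo}\label{thm:main}
The following estimates hold, with constants independent of $\phi$.
\begin{itemize}
\item {\rm[\textsc{BMO functions}]} For every $f\in\BMO$,
\[
\|f\circ\phi\|_{\BMO}\lesssim \log(K_\phi)\,\|f\|_{\BMO}.
\]
\item {\rm[\textsc{H\"older functions}]} For $a\in(0,1]$, $p\in[1,\infty)$ and $f\in\Lip_p(a)$,
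\[
\|f\circ\phi\|_{\Lip_p(a)}\lesssim K_\phi^a\,\|f\|_{\Lip_p(a)}.
\]
\item {\rm[\textsc{Carleson measures}]} The class $\SC$ of Carleson measures $\mu=|\beta|^2\,dt\,dx/t$ with $\beta$ bounded is stable under the pull-back $\mu\mapsto\mu^{\sharp\phi}$. If $\|\beta\|_{L^\infty}^2\leq A\|\mu\|_{\mathcal C}$, then
\[
\|\mu^{\sharp\phi}\|_{\mathcal C}\lesssim_A\log(K_\phi)\,\|\mu\|_{\mathcal C}.
\]
\end{itemize}
The first estimate is optimal for every $\phi$: the norm of $f\mapsto f\circ\phi$ on $\BMO$ is comparable to $\log(K_\phi)$.
\end{Theo}

Estimates of this kind serve in the study of transport equations, and go back to Vishik's inequality in $B^0_{\infty,1}$ \cite{V}. The proof in \cite{BK} takes a Whitney covering of the image of a ball and estimates the volume of each generation of Whitney balls. The shortest proof of the BMO bound that we know is due to Chen, Miao and Zheng \cite{CMZ}, who write it for planar flows. They obtain the constant $Cp\,K^{d/p}$ from the John--Nirenberg inequality and optimize in $p$, so the logarithm is supplied by that inequality and by the stopping-time argument behind it. The H\"older bound can also be read off from the Campanato--Meyers characterization of $\Lip_p(a)$ \cite{C,M}.

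We work directly from the definitions. The average of $g\circ\phi$ over a ball of radius $r$ is controlled by averages of $g$ over balls of the \emph{single} radius $r/K$ (Lemma \ref{lem:geo}), and all three estimates follow in a few lines. The scale $r/K$ already appears in \cite{BK}, as the point where the sum over generations is split. Our observation is that no other scale is needed to describe the image of the ball.

For the optimality, \cite{BK} quotes Reimann's theorem \cite[Theorem 3]{R} on the quasiconformality of maps preserving BMO. Korte, Marola and Saari \cite{KMS} derive that theorem from Gotoh's characterization of such maps \cite{G}. Wen and Zhou \cite{WZ}, who remove its regularity assumptions, pass to the limit in a family of truncated test functions. We keep Reimann's idea of testing at a point of differentiability, and we compare two small balls as in \cite{KMS}. The simplification is the test function $\log\max(y_1,|y_d|)$, which dilations change only by a constant, and for which a pointwise comparison suffices. The only outside results we need are Rademacher's theorem and the change of variables formula.

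\section{An averaging lemma}

We write $r_B$ for the radius of an open ball $B$, $2B$ for the concentric ball of radius $2r_B$, and $\av_B g=|B|^{-1}\int_B g$.

\begin{Lemm}\label{lem:geo}
For every ball $B$ of radius $r$ and every measurable $g\geq0$,
\[
\av_B(g\circ\phi)\leq 2^d\sup_{y\in\phi(2B)}\av_{B(y,r/K)}g .
\]
\end{Lemm}

\begin{proof}
Since $\phi^{-1}$ is $K$-Lipschitz, $B(z,r/K)\subset\phi(2B)$ for every $z\in\phi(B)$. Hence, by Fubini's theorem,
\[
\int_{\phi(2B)}\big(\av_{B(y,r/K)}g\big)\,dy
=\int_{\R^d}g(z)\,\frac{|B(z,r/K)\cap\phi(2B)|}{|B(z,r/K)|}\,dz
\geq\int_{\phi(B)}g .
\]
As $\phi$ preserves the measure, $\int_{\phi(B)}g=\int_B g\circ\phi$ and $|\phi(2B)|=2^d|B|$.
\end{proof}

\section{Composition of BMO functions and of Carleson measures}\label{sec:main}

\subsection{BMO and H\"older functions}

For $p\in[1,\infty)$, $a\in[0,1]$ and $f\in L^1_{\rm loc}$, let
\[
\|f\|_{p,a}:=\sup_B\ r_B^{-a}\big(\av_B|f-\av_Bf|^p\big)^{1/p}.
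\]
This is the seminorm of $\BMO$ when $(p,a)=(1,0)$, and of $\Lip_p(a)$ when $a>0$. (In \cite{BK}, $r_B$ is replaced by its constant multiple $|B|^{1/d}$.) Two facts follow at once from the triangle and H\"older inequalities. Replacing $\av_Bf$ by any other constant decreases the $L^p$ mean above by at most a factor $2$. For balls $B'\subset B$,
\begin{equation}\label{eq:nested}
|\av_{B'}f-\av_Bf|\leq\frac{|B|}{|B'|}\av_B|f-\av_Bf|\leq\frac{|B|}{|B'|}\,r_B^a\,\|f\|_{p,a}.
\end{equation}

The first two estimates of Theorem \ref{thm:main} are contained in the next one.

\begin{Theo}\label{thm:upper}
Set $\rho_0(K)=5\log_2K$ and $\rho_a(K)=(4K)^a/(1-2^{-a})$ for $a>0$. For all $p\in[1,\infty)$ and $a\in[0,1]$,
\[
\|f\circ\phi\|_{p,a}\leq 2\cdot 8^d\,\rho_a(K)\,\|f\|_{p,a}.
\]
\end{Theo}

\begin{proof}
Fix $B=B(x_0,r)$, and put $B^*=B(\phi(x_0),4Kr)$ and $c=\av_{B^*}f$. Let $n$ be the integer with $K^2\leq2^n<2K^2$. Given $y\in\phi(2B)$, we telescope in the usual way along the balls
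\[
B_j=B(y,2^jr/K)\quad(0\leq j\leq n),\qquad B_{n+1}=B^*.
\]
They are nested, because $|y-\phi(x_0)|<2Kr$ and $Kr\leq r_{B_n}<2Kr$, and the ratio of consecutive radii lies in $[2,4]$. So \eqref{eq:nested} gives
\[
\big(\av_{B_0}|f-c|^p\big)^{1/p}\leq4^d\,\|f\|_{p,a}\sum_{j=0}^{n+1}r_{B_j}^a\leq4^d\,\|f\|_{p,a}\,\rho_a(K)\,r^a .
\]
Indeed, the sum equals $n+2\leq 3+2\log_2K\leq\rho_0(K)$ if $a=0$, and is dominated by the geometric series $\sum_{k\geq0}(2^{-k}\,4Kr)^a$ if $a>0$. The bound does not depend on $y$, so Lemma \ref{lem:geo} with $g=|f-c|^p$ yields
\[
\big(\av_B|f\circ\phi-c|^p\big)^{1/p}\leq8^d\,\|f\|_{p,a}\,\rho_a(K)\,r^a. \qedhere
\]
\end{proof}

\subsection{The logarithm is attained by every map}

Let $N$ be the norm of $f\mapsto f\circ\phi$ for the seminorm $\|\cdot\|_{p,0}$, where $p\in[1,\infty)$ is fixed. In this subsection the constants depend only on $d$ and $p$.

\begin{Theo}\label{thm:lower}
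We have $\log(K_\phi)\lesssim N$.
\end{Theo}

If $d=1$, then $\phi$ is an isometry, $K=2$ and $N=1$. So assume $d\geq2$, and set
\[
u(y):=\max(y_1,|y_d|).
\]
This function is $1$-Lipschitz and comparable to the distance to a half-hyperplane. The following lemma is a simple case of known results on distance functions (see \cite{ALMV}).

\begin{Lemm}\label{lem:test}
We have $\|\log u\|_{p,0}\lesssim1$.
\end{Lemm}

\begin{proof}
Let $B$ be a ball of radius $r$ and $M=\sup_Bu$. On $B$ we have $M\leq u+2r$ and $u(y)\geq|y_d|$, so for $y_d\neq0$
\[
|\log M-\log u(y)|^p\leq\Big[\log\Big(1+\frac{2r}{|y_d|}\Big)\Big]^p\lesssim\Big(\frac r{|y_d|}\Big)^{1/2}.
\]
The right side has bounded average over $B$, since the integral of $|s|^{-1/2}$ over any interval of length $2r$ is at most $4\sqrt r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Rademacher's theorem and the change of variables formula, at almost every $x_0$ the map $\phi$ is differentiable and $|\det D\phi(x_0)|=1$. Fix such a point, and let $\sigma_1\geq\dots\geq\sigma_d$ be the singular values of $D\phi(x_0)$. Composing $\phi$ on both sides with isometries changes neither these numbers nor $N$. We may thus suppose that $x_0=\phi(x_0)=0$ and $D\phi(0)=\operatorname{diag}(\sigma_1,\dots,\sigma_d)$.

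Consider the balls $B^\pm=B(\pm4te_1,t)\subset B(0,5t)$. We have $x_1>3t$ on $B^+$, while $x_1<0$ and $|x_d|<t$ on $B^-$. Therefore, uniformly as $t\to0$,
\[
u\circ\phi\geq3\sigma_1t-o(t)\ \text{ on }B^+,\qquad u\circ\phi\leq\sigma_dt+o(t)\ \text{ on }B^-.
\]
Let $h=(\log u)\circ\phi$. For $t$ small enough, \eqref{eq:nested} and Lemma \ref{lem:test} give
\[
\log\frac{2\sigma_1}{\sigma_d}\leq\av_{B^+}h-\av_{B^-}h\leq2\cdot5^d\,\|h\|_{p,0}\leq CN .
\]
Since $\sigma_1\cdots\sigma_d=1$, we have $\sigma_d\leq1\leq\sigma_1$. Hence $\|D\phi(x_0)\|=\sigma_1$ and $\|D(\phi^{-1})(\phi(x_0))\|=1/\sigma_d$ are both at most $\sigma_1/\sigma_d\leq\frac12e^{CN}$. This holds for almost every $x_0$, and $\phi$ preserves null sets. So $\phi$ and $\phi^{-1}$ are $\frac12e^{CN}$-Lipschitz, and $K\leq e^{CN}$.
\end{proof}

\subsection{Carleson measures with a bounded density}

The Carleson norm of a positive measure $\mu$ on $(0,\infty)\times\R^d$ is
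\[
\|\mu\|_{\mathcal C}:=\sup_B|B|^{-1}\mu\big((0,r_B]\times B\big).
\]
The pull-back of $\mu=|\beta(t,x)|^2\,dt\,dx/t$ is $\mu^{\sharp\phi}:=|\beta(t,\phi(x))|^2\,dt\,dx/t$. (The opposite convention, with $\phi^{-1}$, leads to the same results because $K_{\phi^{-1}}=K_\phi$.)

\begin{Theo}\label{thm:carleson}
For every $\mu=|\beta|^2\,dt\,dx/t$ in $\SC$,
\[
\|\mu^{\sharp\phi}\|_{\mathcal C}\leq2^d\big(\|\mu\|_{\mathcal C}+\log(K)\,\|\beta\|_{L^\infty}^2\big).
\]
\end{Theo}

\begin{proof}
Fix a ball $B$ of radius $r$ and let $g(z)=\int_0^r|\beta(t,z)|^2\,dt/t$, so that $|B|^{-1}\mu^{\sharp\phi}((0,r]\times B)=\av_B(g\circ\phi)$. If $B'$ is any ball of radius $r/K$, cutting the integral at $t=r/K$ shows that
\[
\av_{B'}g\leq\|\mu\|_{\mathcal C}+\|\beta\|_{L^\infty}^2\int_{r/K}^r\frac{dt}t=\|\mu\|_{\mathcal C}+\log(K)\,\|\beta\|_{L^\infty}^2 .
\]
Now apply Lemma \ref{lem:geo}.
\end{proof}

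The function $\beta(t,\phi(x))$ is bounded, so $\mu^{\sharp\phi}\in\SC$. If $\|\beta\|_{L^\infty}^2\leq A\|\mu\|_{\mathcal C}$, then $\|\mu^{\sharp\phi}\|_{\mathcal C}\leq2^d(A+2)\log(K)\|\mu\|_{\mathcal C}$, because $2\log K\geq1$. Theorem \ref{thm:main} is proved.

\begin{rema}
In \cite{BK} the class $\SC$ is described by $\|\beta\|_{L^\infty}\lesssim\|\mu\|_{\mathcal C}$. We have named the constant and added the square required by homogeneity. The value of $A$ can change under pull-back: if $d=2$, $\beta$ is the indicator function of $[1,2]\times B(0,1)$ and $\phi=\operatorname{diag}(\lambda^{-1},\lambda)$, then $\|\mu^{\sharp\phi}\|_{\mathcal C}\lesssim1/\lambda$. To have stability and the logarithmic bound with one constant, one can either use the norm $\|\mu\|_{\mathcal C}+\|\beta\|^2_{L^\infty}$ on all of $\SC$, or keep $\|\cdot\|_{\mathcal C}$ and take the measures all of whose pull-backs satisfy the condition with a given $A$. Theorem \ref{thm:carleson} covers both versions.
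\end{rema}

\section{Application to the transport equation}

We end with the consequence that motivated \cite{BK}. Let $v$ be a divergence-free Lipschitz vector field on $\R^d$, with flow $\phi_t$. The equation $\partial_tw+v\cdot\nabla w=0$ with datum $w_0$ is solved by $w(t)=w_0\circ\phi_t^{-1}$. The maps $\phi_t$ preserve the measure, and Gronwall's lemma gives $K_{\phi_t}\leq2e^{t\|v\|_{\Lip}}$. Theorem \ref{thm:upper} therefore implies the following.

\begin{Coro}
For $t\geq0$, $a\in(0,1]$ and $p\in[1,\infty)$,
\begin{align*}
\|w(t)\|_{\BMO}&\lesssim\big(1+t\|v\|_{\Lip}\big)\|w_0\|_{\BMO},\\
\|w(t)\|_{\Lip_p(a)}&\lesssim e^{at\|v\|_{\Lip}}\|w_0\|_{\Lip_p(a)}.
\end{align*}
\end{Coro}

For $d\geq2$ and $v(x)=(x_1,0,\dots,0,-x_d)$ we have $K_{\phi_t}\geq e^t$. By Theorem \ref{thm:lower}, the norm of the solution operator on BMO then does grow linearly in $t$.

\begin{thebibliography}{99}

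\bibitem{ALMV} T. C. Anderson, J. Lehrb\"ack, C. Mudarra and A. V. V\"ah\"akangas, \emph{Weakly porous sets and Muckenhoupt $A_p$ distance functions}, arXiv:2209.06284.

\bibitem{BK} F. Bernicot and S. Keraani, \emph{Sharp constants for composition with a bi-Lipschitz measure-preserving map}, arXiv:1204.6008.

\bibitem{C} S. Campanato, \emph{Propriet\`a di h\"olderianit\`a di alcune classi di funzioni}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1963), 175--188.

\bibitem{CMZ} Q. Chen, C. Miao and X. Zheng, \emph{The two-dimensional Euler equation in Yudovich and bmo-type spaces}, arXiv:1311.0934.

\bibitem{G} Y. Gotoh, \emph{On composition operators which preserve BMO}, Pacific J. Math. \textbf{201} (2001), 289--307.

\bibitem{KMS} R. Korte, N. Marola and O. Saari, \emph{Homeomorphisms of the Heisenberg group preserving BMO}, arXiv:1509.09265.

\bibitem{M} N. G. Meyers, \emph{Mean oscillation over cubes and H\"older continuity}, Proc. Amer. Math. Soc. \textbf{15} (1964), 717--721.

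\bibitem{R} H. M. Reimann, \emph{Functions of bounded mean oscillation and quasiconformal mappings}, Comment. Math. Helv. \textbf{49} (1974), 260--276.

\bibitem{V} M. Vishik, \emph{Hydrodynamics in Besov spaces}, Arch. Ration. Mech. Anal. \textbf{145} (1998), 197--214.

\bibitem{WZ} Y. Wen and Y. Zhou, \emph{BMO preservation and quasiconformality}, arXiv:2611.04451.

\end{thebibliography}

\end{document}
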